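# Smaller Element-Kernels for $d$-Hitting Set via Group Testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every fixed $d\ge3$ we give a deterministic kernel for $d$-Hitting Set with $k^{1+1/d}\log^{O(1)}k$ elements, and a one-sided randomized kernel with $O(k\log k)$ elements. The best previous bounds, due to Sheng and Xiao, were $O(k^{7/4}\log^{3/2}k)$ and $O(k\log^3k)$. If output sets may have size $d+1$, then $k\log^{O(1)}k$ elements suffice deterministically. Among encodings that translate each input set separately, our deterministic bound is optimal up to polylogarithmic factors and our randomized bound is optimal up to a constant factor.

## 1. Introduction

An instance $(U,\mathcal S,k)$ of $d$-Hitting Set consists of a universe $U$, a family $\mathcal S$ of subsets of size at most $d$, and an integer $k$. It asks whether some set of at most $k$ elements meets every member of $\mathcal S$. A *kernel* is a polynomial-time map to an equivalent instance of the same problem whose size is bounded in terms of $k$. As in [SX26], the parameter may grow.

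Throughout, $d\ge3$ is fixed and constants may depend on it. The notation $\tilde O$ hides factors $\log^{O(1)}k$, and logarithms are binary.

### Previous results

The sunflower kernel has $O(k^d)$ sets [FG06]. This exponent is optimal unless $\mathsf{coNP}\subseteq\mathsf{NP/poly}$ [DvM14]. Abu-Khzam [AK10] obtained $O(k^{d-1})$ elements.

That element bound stood until Sheng and Xiao [SX26] encoded the instance as a $d$-CNF formula with few variables and converted the formula back. Their bounds, shown below, are to our knowledge the best known. More recently, Kundu, Panolan, Saurabh, Xue and Zehavi [KPS+26] reduced the problem to $2^{\delta k}$ instances with $O_\delta(k)$ elements each. That reduction takes exponential time and is not a kernel.

| | Sheng and Xiao | This paper |
|---|---|---|
| Deterministic, elements | $O(k^{7/4}\log^{3/2}k)$ | $\tilde O(k^{1+1/d})$ |
| Deterministic, sets | $O(k^{d+3/2}\log k)$ | $\tilde O(k^{d+1})$ |
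| Randomized, elements | $O(k\log^3k)$ | $O(k\log k)$ |
| Randomized, sets | $O(k^d\log^{2d-2}k)$ | $O(k^d\log^{d-1}k)$ |

### New results

**Theorem 1.** $d$-Hitting Set has a deterministic kernel with $\tilde O(k^{1+1/d})$ elements and $\tilde O(k^{d+1})$ sets.

The exponent thus drops from $7/4$ to $4/3$ for $d=3$, and tends to $1$ as $d$ grows.

**Theorem 2.** For every constant $c>0$, $d$-Hitting Set has a randomized kernel with $O(k\log k)$ elements and $O(k^d\log^{d-1}k)$ sets. It runs in worst-case polynomial time. It always maps NO-instances to NO-instances, and maps each YES-instance to a YES-instance with probability at least $1-k^{-c}$.

In both theorems the output parameter is at most the number of output elements. The proof of Theorem 1 also gives deterministic near-linear bounds under either of two relaxations.

**Theorem 3.** In deterministic polynomial time, a $d$-Hitting Set instance can be transformed into either of the following:

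1. one equivalent $(d+1)$-Hitting Set instance with $\tilde O(k)$ elements;
2. a list of $\tilde O(k)$ instances of $d$-Hitting Set, each with $\tilde O(k)$ elements, that contains a YES-instance exactly when the input is a YES-instance.

Our encodings, like those of [SX26], consist of a fixed formula plus clauses generated separately for each input set. Theorem 4 in Section 5 shows that every such encoding needs $\Omega(k^{1+1/d})$ variables if deterministic, and $\Omega(k\log k)$ variables if randomized with one-sided error. These lower bounds are unconditional, but they do not apply to arbitrary kernels. Whether a kernel with $O(k)$ elements exists remains open.

### Approach and credit

The route through $d$-CNF is due to Sheng and Xiao. We change how the solution is represented.

As in a Bloom filter [Blo70] or in non-adaptive group testing, each element is given a small set of Boolean *cells*. It is *lit* when all of them are on. The condition "some element of $A$ is lit" expands into clauses of width $|A|$. The task is to light a prescribed solution while a small circuit certifies that at most $k$ elements are lit.

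For Theorem 1 we construct $\tilde O(k)$ filters, each with $\tilde O(k)$ cells, such that every solution is represented exactly by one of them. The index of that filter is cut into $d$ pieces, and each literal of a clause checks one piece. This costs a factor $\tilde O(k^{1/d})$.

For Theorem 2 we use two filters in each hash bucket. One has a small checker and occasionally fails. The other almost never fails but has a large checker, so the buckets share a few copies of that checker.

We borrow several ideas:

- Polynomial superimposed codes are due to Kautz and Singleton [KS64].
- Chlebus and Kowalski [CK05] combined superimposed codes with dispersers to build selectors. A single scale in Lemma 5 follows their construction.
- Decoding by testing prefixes is the splitting method of Cheraghchi and Nakos [CN20] and Price and Scarlett [PS20]. Lemma 7 is a version of it.
- Spreading a Reed–Solomon codeword over random locations also appears in group testing [GW23].

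## 2. Standard tools

**Preprocessing.** By the sunflower kernel [FG06], we may assume $|U|,|\mathcal S|=O(k^d)$ without changing $k$. We may also assume that $\mathcal S\ne\emptyset$, that $\emptyset\notin\mathcal S$, and that $k$ exceeds any desired constant. Otherwise we solve the instance directly.

**From CNF to Hitting Set** (see [SX26]). Let $w\ge2$. A $w$-CNF formula with $N$ variables and $M$ clauses gives an equivalent $w$-Hitting Set instance with $2N$ elements, at most $N+M$ sets, and parameter $N$. The elements are the literals. The sets are the clauses and the pairs $\{x,\neg x\}$. A hitting set of size at most $N$ contains exactly one literal of each pair, so it is a satisfying assignment. It therefore suffices to construct formulas.

**Circuits.** Circuits have fan-in two, and their size counts inputs and gates. A circuit of size $s$ is described by a 3-CNF formula with one variable per input or gate and $O(s)$ clauses. These clauses force each gate variable to take its correct value. A polynomial-time computation has a circuit of polynomial size, which can be constructed efficiently.

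**Batch membership.** Given two lists of $\tilde O(k)$ words of $O(\log k)$ bits, a circuit of size $\tilde O(k)$ determines which entries of the second list occur in the first.

To do this, sort all entries with Batcher's network [Bat68], placing first-list entries first among equal words. In one scan, mark an entry if it comes from the first list, or if its predecessor is marked and holds the same word. Then sort back by original position.

**Polynomials.** Fields of order $2^j$ with $j=O(\log k)$ can be constructed in polynomial time by exhaustive search. For a bit string $u$, let $f_u\in\mathbb F_2[x]$ have the bits of $u$ as coefficients. If $u\ne v$ both have length $a$, then $f_u$ and $f_v$ agree at fewer than $a$ points of any field of characteristic two.

**A tail bound.** If $\xi$ is a sum of independent indicators with mean at most $\mu$, and $b\ge8\mu$ is a positive integer, then
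$$\Pr[\xi\ge b]\le\mu^b/b!\le(e\mu/b)^b\le2^{-b}.\tag{1}$$

**Dispersers.** We use the explicit dispersers with logarithmic seed length and logarithmic entropy loss of Ta-Shma, Umans and Zuckerman.

> **Theorem [TUZ07].** There is a constant $c_0$ with the following property. For all integers $a\ge2$ and $1\le h\le a$ there is a map $D:\{0,1\}^a\times\{0,1\}^r\to\{0,1\}^m$, computable in time $a^{O(1)}$, with $r\le c_0\log a$ and $m\ge h-c_0\log a$, such that $|D(A\times\{0,1\}^r)|\ge\frac34\,2^m$ whenever $|A|\ge2^h$.

Put $\Lambda=2^{\lceil c_0\log a\rceil}$. For each $0\le j\le a$ we obtain a polynomial-time map $G_j:\{0,1\}^a\times[\Lambda]\to\{0,1\}^j$ with the following property. Writing $G_j(u)=\{G_j(u,i):i\in[\Lambda]\}$, for every $H\subseteq\{0,1\}^j$,
$$|H|\le 2^j/2\quad\Longrightarrow\quad|\{u:G_j(u)\subseteq H\}|\le\Lambda2^j.\tag{2}$$
Indeed, apply the theorem with $h=j+\log\Lambda$ and keep the first $j$ output bits. If $h>a$, any map satisfies (2).

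## 3. The deterministic kernel

Identify $U$ with a subset of $\{0,1\}^\ell$, where $\ell=\Theta(\log k)$. Let $K=2^\kappa$ be the least power of two that is at least $k\ell$. Put $a=\max\{\ell+1,2\kappa\}$, and take $\Lambda$ and $G_j$ as above. Then $K=\tilde O(k)$, $a=O(\log k)$ and $\Lambda=\log^{O(1)}k$.

Let $\tau$ be the least multiple of $d$ with
$$2^\tau>16(\kappa+1)a\Lambda^3K.\tag{3}$$
A *seed* is a string in $\{0,1\}^\tau$. There are $\tilde O(k)$ seeds.

### 3.1 A near-linear family of filters

**Lemma 5.** In polynomial time one can construct a set $R$ of $\tilde O(k)$ cells, and sets $\Gamma_s(u)\subseteq R$ for all seeds $s$ and all $u\in\{0,1\}^a$, with the following properties.

1. A circuit of size $\log^{O(1)}k$ lists $\Gamma_s(u)$ on input $(s,u)$.
2. For all disjoint $Y,F\subseteq\{0,1\}^a$ with $|Y|,|F|\le K$, some seed $s$ satisfies
$$\Gamma_s(u)\not\subseteq\bigcup_{v\in Y}\Gamma_s(v)\qquad\text{for every }u\in F.$$

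The construction works at $\kappa+1$ scales. Up to logarithmic factors, scale $j$ is responsible for at most $2^j$ members of $F$, and each of them rules out at most $K/2^j$ seeds.

*Proof.* For $0\le j\le\kappa$, let $q_j$ be the power of two with
$$4a\Lambda K/2^j\le q_j<8a\Lambda K/2^j.$$
For large $k$, both $q_j$ and $2^\tau$ are at most $K^2\le2^a$. Pad seeds with zeros to length $a$, and identify $\mathbb F_{q_j}$ with $\{0,1\}^{\log q_j}$. A seed $s$ then determines evaluation points
$$\alpha_{j,i}(s)=G_{\log q_j}(s,i)\in\mathbb F_{q_j},\qquad i\in[\Lambda].$$

The cells are the tuples $(j,t,i,\beta)$ with $0\le j\le\kappa$, $t\in\{0,1\}^j$, $i\in[\Lambda]$ and $\beta\in\mathbb F_{q_j}$. Their number is $\sum_j2^j\Lambda q_j=\tilde O(k)$. Define
$$\Gamma_s(u)=\bigl\{\bigl(j,\,t,\,i,\,f_u(\alpha_{j,i}(s))\bigr):\ 0\le j\le\kappa,\ t\in G_j(u),\ i\in[\Lambda]\bigr\}.$$
Once the fields are constructed, this set is computable in time $a^{O(1)}$. This proves property 1.

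For property 2, fix $Y$ and $F$. Put $Y_{j,t}=\{v\in Y:t\in G_j(v)\}$. Call $t\in\{0,1\}^j$ *heavy* if $|Y_{j,t}|>2\Lambda K/2^j$, and *light* otherwise. Since $\sum_t|Y_{j,t}|\le\Lambda K$, at most $2^j/2$ strings of length $j$ are heavy. In particular, the only string of length $0$ is light.

For $u\in F$, let $j(u)$ be the largest $j\le\kappa$ such that $G_j(u)$ contains a light string. Fix such a string $t(u)\in G_{j(u)}(u)$. We claim that
$$|\{u\in F:j(u)=j\}|\le\Lambda2^{j+1}.\tag{4}$$
If $j<\kappa$, then for every such $u$ the set $G_{j+1}(u)$ contains only heavy strings, and (2) applies. If $j=\kappa$, use $|F|\le2^\kappa$.

Now fix $u\in F$, and write $j=j(u)$ and $t=t(u)$. Let
$$H_u=\{\alpha\in\mathbb F_{q_j}:f_u(\alpha)=f_v(\alpha)\text{ for some }v\in Y_{j,t}\}.$$
Since $u\notin Y$ and $t$ is light, $|H_u|\le a\cdot2\Lambda K/2^j\le q_j/2$. Say that a seed $s$ *fails* $u$ if $\alpha_{j,i}(s)\in H_u$ for all $i\in[\Lambda]$. By (2), at most $\Lambda q_j$ seeds fail $u$.

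By (4) and (3), the number of seeds that fail some member of $F$ is at most
$$\sum_{j=0}^{\kappa}\Lambda2^{j+1}\cdot\Lambda q_j\le16(\kappa+1)a\Lambda^3K<2^\tau.$$
Choose a seed $s$ that fails no member of $F$. For each $u\in F$, with $j$ and $t$ as above, some $\alpha=\alpha_{j,i}(s)$ lies outside $H_u$. The cell $(j,t,i,f_u(\alpha))$ belongs to $\Gamma_s(u)$. If it belonged to $\Gamma_s(v)$ for some $v\in Y$, then $v\in Y_{j,t}$ and $f_v(\alpha)=f_u(\alpha)$, contradicting $\alpha\notin H_u$. ∎

### 3.2 Certifying that nothing else is lit

Regard a string $p$ of length at most $\ell$ as the element $p10\cdots0$ of $\{0,1\}^a$. This identification is injective. For $v\in\{0,1\}^\ell$, put
$$P_s(v)=\bigcup_{p\text{ a nonempty prefix of }v}\Gamma_s(p).$$
This set has size $\log^{O(1)}k$. Given a seed $s$ and $y\in\{0,1\}^R$, call $v$ *lit* if $y_e=1$ for all $e\in P_s(v)$.

**Lemma 6.** In polynomial time one can construct a circuit of size $\tilde O(k)$, with inputs $s$, $y$ and $z_1,\dots,z_k\in\{0,1\}^\ell$, such that:

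1. If the circuit accepts, every lit string is one of $z_1,\dots,z_k$.
2. For all $z_1,\dots,z_k$ there are $s$ and $y$ for which the circuit accepts and every $z_i$ is lit.

*Proof.* Let $Y$ be the set of nonempty prefixes of the $z_i$. Let $F$ be the set of strings outside $Y$ that arise by flipping the last bit of a member of $Y$, before padding. Both sets have size at most $k\ell\le K$. The circuit accepts exactly when every $u\in F$ has a cell $e\in\Gamma_s(u)$ with $y_e=0$.

To implement this, list the $k\ell$ prefixes and their flipped versions. One batch membership computation finds the flipped strings that lie outside $Y$. Next, list the cells of every flipped string using Lemma 5. A second batch membership computation decides, for each listed cell $e$, whether $(e,0)$ occurs in the list $((e',y_{e'}))_{e'\in R}$. The total size is $\tilde O(k)$.

For property 1, suppose that $v$ is none of the $z_i$. Then $v\notin Y$, so $v$ has a shortest nonempty prefix $u$ outside $Y$. Some $z_i$ agrees with $u$ in all positions of $u$ except the last, so $u\in F$. If the circuit accepts, some cell of $\Gamma_s(u)\subseteq P_s(v)$ is off. Thus $v$ is not lit.

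For property 2, take the seed that Lemma 5 gives for $Y$ and $F$. Let $y$ be the indicator vector of $\bigcup_{p\in Y}\Gamma_s(p)$. ∎

### 3.3 Proofs of Theorems 1 and 3

By Lemma 6, the input is a YES-instance if and only if the circuit accepts some input under which every $A\in\mathcal S$ contains a lit element. For the forward direction, list a solution as $z_1,\dots,z_k$, with repetitions if necessary. For the converse, the lit elements of $U$ form a hitting set of size at most $k$.

Start with the 3-CNF formula saying that the circuit accepts. Split the seed into $d$ blocks $s=(s_1,\dots,s_d)$ of $\tau/d$ bits each. For every $i\in[d]$, $\rho\in\{0,1\}^{\tau/d}$ and $e\in R$, add gates computing
$$g_{i,\rho,e}=[s_i\ne\rho]\vee y_e.$$
This takes $O(2^{\tau/d}\,|R|\,\tau)=\tilde O(k^{1+1/d})$ variables and clauses.

Write each $A\in\mathcal S$ as $\{v_1,\dots,v_d\}$, repeating elements if $|A|<d$. For every seed $\sigma=(\sigma_1,\dots,\sigma_d)$ and every choice of cells $e_i\in P_\sigma(v_i)$, add the clause
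$$g_{1,\sigma_1,e_1}\vee\dots\vee g_{d,\sigma_d,e_d}.\tag{5}$$

If $\sigma\ne s$, then some block differs and (5) is true. If $\sigma=s$, then (5) is equivalent to $y_{e_1}\vee\dots\vee y_{e_d}$. Hence some clause for $A$ is false exactly when every $v_i$ has an off cell in $P_s(v_i)$. So the clauses for $A$ all hold if and only if $A$ contains a lit element.

The formula is therefore satisfiable exactly for YES-instances. It has width at most $d$ and $\tilde O(k^{1+1/d})$ variables. The number of clauses (5) is $|\mathcal S|\,2^\tau\log^{O(1)}k=\tilde O(k^{d+1})$. Converting the formula to Hitting Set proves Theorem 1.

For Theorem 3(1), omit the gates $g_{i,\rho,e}$. Instead compute one bit $[s\ne\sigma]$ for each seed $\sigma$, and replace (5) by
$$[s\ne\sigma]\vee y_{e_1}\vee\dots\vee y_{e_d}.$$
The width is now $d+1$, and there are $\tilde O(k)$ variables.

For Theorem 3(2), produce one formula for each seed $\sigma$. It fixes $s=\sigma$ and uses the clauses $y_{e_1}\vee\dots\vee y_{e_d}$ for that seed. ∎

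## 4. The randomized kernel

Let $\ell=\Theta(\log k)$ be a power of two with $2^\ell\ge\max\{|U|,3k^{c+1}\}$. Identify $U$ with a subset of $V=\{0,1\}^\ell$, and put $b=8\ell$.

Since $|V|=k^{O(1)}$, we can sample and store fully random functions on $V$. Every random choice below has a range whose size is a power of two, so sampling takes worst-case polynomial time.

A *filter* consists of a set $R$ of cells, a set $P(v)\subseteq R$ for each $v\in V$, and a circuit called its *checker*. A string $v$ is *lit* in $y\in\{0,1\}^R$ if $y$ equals $1$ on $P(v)$. The checker reads $y$, an integer $0\le n<2b$ in binary, and possibly a witness. It must satisfy the following condition:

> Whenever the checker accepts, at most $n$ strings of $V$ are lit in $y$.

For $Z\subseteq V$ with $|Z|\le b$, the *image* of $Z$ is the indicator vector of $\bigcup_{v\in Z}P(v)$. The filter *stores* $Z$ if the checker accepts this image, with $n=|Z|$ and some witness.

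For the random filters below, the displayed condition holds for every outcome of the random choices. Only storing can fail.

### 4.1 A reliable filter

**Lemma 7.** There are an absolute integer constant $\gamma$ and a random filter with $O(\ell^2)$ cells, $|P(v)|=O(\ell)$, and a checker of size at most $\ell^\gamma$ that needs no witness. The filter stores each fixed $Z$ with $|Z|\le b$ with probability at least $1-2^{-\ell}$.

*Proof.* Choose independent functions $h_1,\dots,h_{2\ell}:V\to[32b]$. Each is a uniformly random polynomial of degree less than $4b$ over $\mathbb F_{2^\ell}$, with its value truncated to $\log(32b)$ bits. Its values at any $4b$ distinct points are independent and uniform.

For $j\le\ell$, let $v^{(j)}$ be $v$ with all bits after the $j$th set to zero. For $j>\ell$, let $v^{(j)}=v$. Put
$$R=[2\ell]\times[32b],\qquad P(v)=\{(j,h_j(v^{(j)})):j\in[2\ell]\}.$$

The checker computes lists $L_0=\{0^\ell\},L_1,\dots,L_{2\ell}$. At step $j\le\ell$, the *candidates* are the members of $L_{j-1}$ with the $j$th bit set to either value. At step $j>\ell$, the candidates are the members of $L_{j-1}$. The list $L_j$ consists of the candidates $u$ with $y_{j,h_j(u)}=1$. Thus $L_{2\ell}$ is exactly the set of lit strings.

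The checker rejects as soon as a list has more than $2b$ members. Otherwise it accepts if and only if $|L_{2\ell}|\le n$. This takes time polynomial in $\ell$, which gives the size bound.

Let $y$ be the image of $Z$. Row $j$ of $y$ depends only on $h_j$, so $L_{j-1}$ is independent of $h_j$. Fix $j\le\ell$, condition on $h_1,\dots,h_{j-1}$, and suppose $|L_{j-1}|\le2b$. There are at most $4b$ candidates, and they include the at most $b$ strings $v^{(j)}$ with $v\in Z$.

Condition also on the values of $h_j$ at these strings $v^{(j)}$. Each other candidate then survives independently with probability at most $1/32$. The expected number of such survivors is at most $b/8$. By (1), $|L_j|>2b$ has probability at most $2^{-b}$.

After step $\ell$ the lists only shrink. Each member of $L_\ell\setminus Z$ survives all remaining steps with probability at most $32^{-\ell}$. The total failure probability is at most $\ell2^{-b}+2b\cdot32^{-\ell}\le2^{-\ell}$. ∎

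### 4.2 A cheap filter

**Lemma 8.** For every constant $\gamma$ there is a random filter with $O(\ell^2)$ cells, $|P(v)|=O(\ell)$, and a checker of size $O(\ell^2)$. It stores each fixed $Z$ with $|Z|\le b$ with probability at least $1-\ell^{-\gamma}$.

*Proof.* Let $\lambda$ be the least power of two with $2^\lambda\ge9\ell^{\gamma+1}$. Then $\lambda=O(\log\ell)$, and $\lambda$ divides $\ell$ for large $k$. Put
$$b'=64\lambda,\qquad Q=16b',\qquad w=2\ell/\lambda,\qquad m=\lambda\log Q.$$
Let $q$ be the power of two with $b'm<q\le2b'm$.

Read $v\in V$ as the coefficients of a polynomial of degree less than $\lambda/2$ over $\mathbb F_{2^w}$. Let $E_1(v),\dots,E_\lambda(v)\in\{0,1\}^w$ be its values at $\lambda$ fixed distinct points, which exist for large $k$. Distinct strings agree in fewer than $\lambda/2$ of these values.

Independently and uniformly, give each $v\in V$ a *part* in $[\ell/\lambda]$ and a *signature* $\sigma(v)\in[Q]^\lambda$. A signature is a string of $m$ bits.

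*Cells.* Each part has its own cells, of two kinds:

- *data cells* $(j,t,i,\beta)\in[\lambda]\times[Q]\times[w]\times\{0,1\}$;
- *signature cells* $(\alpha,\eta)\in\mathbb F_q^2$.

The set $P(v)$ lies in the part of $v$. It consists of the cells
$$(j,\ \sigma(v)_j,\ i,\ E_j(v)_i)\quad(j\in[\lambda],\ i\in[w])\qquad\text{and}\qquad(\alpha,\ f_{\sigma(v)}(\alpha))\quad(\alpha\in\mathbb F_q).$$
A part has $4\ell Q+q^2=O(\ell\lambda)$ cells, so there are $O(\ell^2)$ cells in total. Also $|P(v)|=2\ell+q=O(\ell)$.

*Checker.* Within a part, the data cells with given $(j,t)$ form a *box*. The box is *clean* if there is no $i$ for which both $(j,t,i,0)$ and $(j,t,i,1)$ are on.

For each part, the witness lists at most $b'$ signatures, using $b'$ slots with an activity bit each. The checker verifies three conditions:

- (a) Every signature cell $(\alpha,\eta)$ that is on satisfies $\eta=f_\sigma(\alpha)$ for some signature $\sigma$ listed in its part.
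- (b) For every listed signature $\sigma$, at least $\lambda/2$ of the boxes $(j,\sigma_j)$ in its part are clean.
- (c) At most $n$ slots are active in total.

Finding the clean boxes takes $O(\ell\lambda)$ gates per part. After that, (a) and (b) take $\lambda^{O(1)}=O(\ell)$ gates per part. Condition (c) takes $O(\ell\log\ell)$ gates. The total is $O(\ell^2)$. Note that the checker never evaluates $E_j$ or the random maps.

*The checker's guarantee.* Suppose the checker accepts and $v$ is lit. If $\sigma(v)$ were not listed in the part of $v$, then $f_{\sigma(v)}$ would agree with the polynomials of the listed signatures at no more than $b'm<q$ points in total. By (a), some signature cell of $v$ would be off. So $\sigma(v)$ is listed.

Suppose two lit strings $v,v'$ have the same part and the same signature $\sigma$. Then $E_j(v)=E_j(v')$ whenever the box $(j,\sigma_j)$ is clean. By (b), $v=v'$. Thus each active slot accounts for at most one lit string, and by (c) at most $n$ strings are lit.

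*Storing.* Let $y$ be the image of $Z$, and list the signature of each member of $Z$ in its part. A part receives at most $8\lambda$ members in expectation. By (1), it receives more than $b'$ with probability at most $2^{-64\lambda}$.

Condition on an assignment of parts with no such overflow. Then (a) and (c) hold. For $v\in Z$, the box $(j,\sigma(v)_j)$ is clean unless another member of $Z$ in the same part uses it. This happens with probability at most $b'/Q=1/16$, independently for different $j$. Hence (b) fails for $v$ with probability at most $2^\lambda16^{-\lambda/2}=2^{-\lambda}$.

The total failure probability is at most $\ell2^{-64\lambda}+8\ell2^{-\lambda}\le\ell^{-\gamma}$. ∎

### 4.3 Proof of Theorem 2

As in [SX26], greedily find a maximal subfamily of pairwise disjoint sets. If it has more than $k$ members, output a fixed NO-instance. Otherwise let $X$ be its union, and let $W=U\setminus X$. Then $|X|\le dk$, and every input set has at most $d-1$ elements in $W$.

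Let $B$ be the power of two with $k/\ell\le B<2k/\ell$, and take $\gamma$ from Lemma 7. Make the following independent random choices:

- a uniform *bucket* in $[B]$ for each element of $W$;
- a separate cheap filter for each bucket;
- one reliable filter, used by all buckets.

Divide the buckets into $\lceil B/\ell^\gamma\rceil$ fixed *groups* of at most $\ell^\gamma$ buckets each. Give each group $\ell$ copies of the reliable checker, each with its own input variables.

Each $x\in X$ has a selection variable $s_x$. Each bucket $t$ has the following variables:

- cell vectors $y_t$ for its cheap filter and $y'_t$ for the reliable filter;
- a count $n_t$ and a witness for its cheap checker;
- bits $r_{t,1},\dots,r_{t,\ell}$, used to request a copy of the reliable checker.

An element $x\in X$ is *selected* if $s_x=1$. An element of $W$ in bucket $t$ is *selected* if it is lit in both $y_t$ and $y'_t$. The formula imposes four constraints.

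1. $\sum_{x\in X}s_x+\sum_tn_t\le k$.
2. For each bucket $t$, its cheap checker accepts $(y_t,n_t)$ with its witness, or some $r_{t,i}$ equals $1$.
3. If $r_{t,i}=1$, then copy $i$ in the group of $t$ has input $(y'_t,n_t)$ and accepts.
4. Every $A\in\mathcal S$ contains a selected element.

**Size.** Constraint 1 has a circuit of size $O(k\log k)$. The bucket variables and constraint 2 take $O(B\ell^2)=O(k\log k)$ variables and clauses. The copies of the reliable checker have total size at most
$$\lceil B/\ell^\gamma\rceil\,\ell^{\gamma+1}\le B\ell+\ell^{\gamma+1}=O(k).$$

Constraint 3 needs no new variables. For each pair of bits $u,u'$ that must agree, use the clauses $\neg r_{t,i}\vee u\vee\neg u'$ and $\neg r_{t,i}\vee\neg u\vee u'$. Add the clause $\neg r_{t,i}\vee o$, where $o$ is the output of the copy. This gives $O(B\ell^3)=O(k\log^2k)$ clauses.

Constraint 4 also needs no new variables. For a set $A$, it is a disjunction of at most $d$ terms. Each element of $A\cap X$ contributes one variable, and each element of $A\cap W$ contributes a conjunction of $O(\ell)$ variables. Distributing gives $O(\ell^{d-1})$ clauses of width at most $d$.

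Altogether the formula has width at most $d$, $O(k\log k)$ variables and $O(k^d\log^{d-1}k)$ clauses.

**NO-instances.** Take any satisfying assignment. By constraints 2 and 3, for each bucket $t$ one of the two checkers certifies that the bucket has at most $n_t$ selected elements. By constraints 1 and 4, the selected elements form a hitting set of size at most $k$. So a NO-instance always gives an unsatisfiable formula.

**YES-instances.** Fix a solution $Z$, and let $Z_t$ be the set of elements of $Z\cap W$ in bucket $t$. Since $\mathbb E|Z_t|\le\ell$, bound (1) shows that all $|Z_t|\le b$, except with probability at most $B2^{-8\ell}$. Condition on such an assignment of buckets.

The reliable filter stores every $Z_t$, except with probability at most $B2^{-\ell}$.

Call a bucket $t$ *bad* if its cheap filter does not store $Z_t$. Buckets are bad independently, and each group has at most one bad bucket in expectation. By (1), every group has at most $\ell$ bad buckets, except with probability at most $B2^{-\ell}$.

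All three events therefore hold with probability at least $1-3k2^{-\ell}\ge1-k^{-c}$. In that case, set $s_x=1$ exactly for $x\in Z\cap X$. Put $n_t=|Z_t|$, and let $y_t$ and $y'_t$ be the two images of $Z_t$.

A bucket that is not bad uses an accepting cheap witness and requests no copy. The bad buckets of each group request distinct copies and supply their inputs. Unused copies receive arbitrary inputs. Constraints 1–3 hold. Every element of $Z$ is selected, so constraint 4 holds as well.

Converting the formula to Hitting Set proves Theorem 2. ∎

## 5. Optimality among set-by-set encodings

Fix a large $k$, a universe $U$ of size $k^2$, and a set $X\subseteq U$ of size $2k$. Call a family of $d$-subsets of $U$ *admissible* if it has at most $k^d$ members and each member meets $X$.

A *set-by-set encoding* on $N$ variables consists of an arbitrary predicate $\Psi$ on $\{0,1\}^N$ and, for each $d$-set $A$ meeting $X$, a set $C(A)$ of clauses of width at most $d$. It encodes a family $\mathcal S$ as the conjunction of $\Psi$ and all clauses in
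$$C(\mathcal S)=\bigcup_{A\in\mathcal S}C(A).$$
The encoding may depend on $U$, $X$ and $k$, and need not be efficiently computable.

The formula constructions of Theorems 1 and 2, and both constructions of [SX26], have this form. They apply to every admissible family, because they use only that $X$ has size $O(k)$ and meets every set.

**Theorem 4.**

1. Suppose a set-by-set encoding is satisfiable exactly for the YES-instances among admissible families. Then $N=\Omega(k^{1+1/d})$.
2. Suppose a random set-by-set encoding on $N$ variables is never satisfiable for an admissible NO-instance, and is satisfiable with probability at least $1/2$ for each admissible YES-instance. Then $N=\Omega(k\log k)$.

*Proof.* Put $h=\lfloor k/(2d)\rfloor$ and $r=\lfloor k/4\rfloor$. Choose the following pairwise disjoint subsets of $U$:

- $X_1,\dots,X_{d-1}$, each of size $h$, with $X_1\subseteq X$;
- $Y_0,\dots,Y_k$, each of size $d-1$ and each meeting $X$;
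- $W$, of size $r^2$.

For a $k$-set $Z$ disjoint from all the $Y_i$, let
$$\mathcal F(Z)=\{\{z\}\cup Y_i:z\in Z,\ 0\le i\le k\}.$$
A hitting set of $\mathcal F(Z)$ that omits some $z\in Z$ needs at least $k+1$ elements. So $Z$ is the only hitting set of $\mathcal F(Z)$ of size at most $k$.

*Part 2.* By averaging, some encoding in the support is satisfiable on $\mathcal F(Z)$ for at least half of the $k$-sets $Z\subseteq W$. No assignment can serve two distinct sets $Z,Z'$, since it would then satisfy the encoding of the admissible NO-instance $\mathcal F(Z)\cup\mathcal F(Z')$. Hence $2^N\ge\frac12\binom{r^2}{k}$, and $N=\Omega(k\log k)$.

*Part 1.* A *tuple* is an element $\mathbf x\in X_1\times\dots\times X_{d-1}$. The sets *over* $\mathbf x$ are $A(\mathbf x,w)=\{x_1,\dots,x_{d-1},w\}$ for $w\in W$. Let $\mathcal A$ be the family of all these sets.

**Claim.** If $\mathcal S\subseteq\mathcal A$ has at most $2r$ sets over each tuple and $A\in\mathcal A\setminus\mathcal S$, then $C(A)\not\subseteq C(\mathcal S)$.

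To see this, write $A=A(\mathbf x,w)$. Take all elements of $X_1\cup\dots\cup X_{d-1}$ outside $\mathbf x$, and all $w'$ with $A(\mathbf x,w')\in\mathcal S$. These are at most $k/2+2r\le k$ elements. Extend them to a $k$-set $Z$ using elements of $W\setminus\{w\}$.

The set $Z$ hits $\mathcal S$ and misses $A$. Thus $\mathcal S\cup\mathcal F(Z)$ is a YES-instance, and adding $A$ makes it a NO-instance. Both families have at most $2rh^{d-1}+k(k+1)+1\le k^d$ sets, so both are admissible. If $C(A)\subseteq C(\mathcal S)$, their encodings would coincide. This proves the claim.

We now count clauses by a greedy argument of the kind used for cover-free families. Start with $\mathcal S=\emptyset$. As long as possible, add a set $A\in\mathcal A$ that has more than $r$ clauses outside $C(\mathcal S)$ and whose tuple has fewer than $r$ sets in $\mathcal S$.

At the end, call a tuple *full* if it has $r$ sets in $\mathcal S$. Each full tuple contributed at least $r^2$ new clauses to $C(\mathcal S)$.

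Call $A\in\mathcal A\setminus\mathcal S$ *residual* if its tuple is not full. A residual set $A$ has at most $r$ clauses outside $C(\mathcal S)$. At least one of them belongs to no other residual set. Otherwise, adding at most $r$ other residual sets to $\mathcal S$ would cover $C(A)$, contrary to the claim. So each tuple that is not full contributes at least $r^2-r$ further distinct clauses.

In total there are at least $(r^2-r)h^{d-1}=\Omega(k^{d+1})$ distinct clauses. There are at most $(2N+1)^d$ clauses of width at most $d$ on $N$ variables. Hence $N=\Omega(k^{1+1/d})$. ∎

Any kernel that improves the exponent in Theorem 1, or that has $o(k\log k)$ elements with one-sided error, must therefore go beyond set-by-set encodings.
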